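\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ab}{\mathbb A}
\newcommand{\kf}{\mathbf k}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Lp}{\mathcal L_+}
\newcommand{\AV}{\mathcal{AV}}
\newcommand{\mf}{\mathfrak m}
\newcommand{\gf}{\mathfrak g}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$\AV$ modules via translations]{$\AV$ modules on affine space via translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

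\begin{document}

\begin{abstract}
Let $\Ac$ be the algebra of polynomial functions on an affine space and $\Vc$ its Lie algebra of vector fields. We give a short proof of the theorem of Billig--Ingalls--Nasr and Xue--L\"u that $\Ac\#U(\Vc)$ is the tensor product of the Weyl algebra and the enveloping algebra of the vector fields vanishing at the origin. When the smash product is viewed as a space of polynomial maps with values in $U(\Vc)$, the isomorphism becomes the Poincar\'e--Birkhoff--Witt factorization followed by a translation. We also give short proofs that $\AV$ modules of finite type on affine space are free and are gauge modules.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial vector fields on an affine space form one of the simple infinite-dimensional Lie algebras that go back to Lie and Cartan~\cite{C}. Simplicity persists for the Lie algebra $\Vc$ of vector fields on any smooth irreducible affine variety $X$ (see~\cite{J},~\cite{BF}), but root decompositions are in general no longer available.

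Billig, Futorny and Nilsson~\cite{BFN} therefore studied representations of $\Vc$ on which the algebra $\Ac$ of functions on $X$ also acts, in such a way that
$$\eta(fm)=\eta(f)m+f(\eta m),\qquad \eta\in\Vc,\ f\in\Ac.$$
These are the $\AV$ modules, or equivalently the modules over the smash product $\Ac\#U(\Vc)$. Examples include tensor fields and modules over the algebra $\Dc$ of differential operators. An $\AV$ module has \emph{finite type} if it is finitely generated over $\Ac$.

For $X=\Ab^n$, Billig, Ingalls and Nasr~\cite{BIN} constructed an explicit isomorphism
\begin{equation}\label{main}
\Ac\#U(\Vc)\cong\Dc\otimes U(\Lp),
\end{equation}
where $\Lp\subset\Vc$ consists of the vector fields that vanish at the origin. They also showed that $\AV$ modules of finite type are free over $\Ac$, and deduced that they are gauge modules, as conjectured in~\cite{BFN}. We reprove all three statements. Our contribution is a simpler proof of~\eqref{main}.

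There are several earlier proofs. In~\cite{BIN}, maps are written down in both directions, and binomial identities show that they preserve the defining relations and are mutually inverse. Xue and L\"u~\cite[Lemmas 3.1--3.3]{XL}, who also obtained~\eqref{main}, determine the centralizer of $\Dc$ in $\Ac\#\Vc$ by binomial calculations, construct an inverse to the resulting multiplication map, and then identify the centralizer with $\Lp$. Billig and Ingalls prove completed versions for \'etale charts~\cite{BI1} and for algebraic groups~\cite{BI2}. They first decompose the Lie algebra of jets of vector fields by computing its brackets, and then pass to Rinehart enveloping algebras. These two papers are the closest to ours. They interpret the formulas of~\cite{BIN} as Taylor expansions in $(x-a)^m$, and~\cite{BI2} exploits the translation invariance of these functions and their vanishing on the diagonal. We use both ideas.

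What we add is a description of the isomorphism on the whole associative algebra at once. Regard $\Ac\#U(\Vc)$ as the space of polynomial maps from $\Ab^n$ to $U(\Vc)$, and let $\tau_a$ denote translation by $a$. Then the isomorphism is
$$f\del^s\otimes u\ \longmapsto\ \bigl(a\mapsto f(a)\,\tau_a(u\,\del^s)\bigr).$$
It is bijective by the Poincar\'e--Birkhoff--Witt (PBW) theorem, because translations are invertible. It is multiplicative essentially because a vector field vanishing at $a$ does not differentiate functions at $a$. We never compute the bracket of two elements of $\Lp$ or of their images, we construct no homomorphism in the opposite direction, and we need neither identities between binomial coefficients nor Rinehart enveloping algebras.

Section 2 fixes the notation, and Section 3 proves~\eqref{main}, using only the PBW theorem. Section 4 obtains projectivity from the classical argument for modules with a connection. As in~\cite{BIN}, freeness then comes from the Quillen--Suslin theorem. Section 5 treats gauge modules.

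\section{Definitions and Notations}

The ground field $\kf$ is algebraically closed of characteristic zero. Outside Section 4 we take
$$\Ac=\kf[x_1,\dots,x_n],\qquad \Vc=\bigoplus_{p=1}^n\Ac\,\del_p,\qquad \del_p=\frac{\del}{\del x_p}.$$
The letters $k,m,s$ in exponents are multi-indices in $\Zb_{\ge0}^n$. The Weyl algebra $\Dc=\bigoplus_s\Ac\,\del^s$ has generators $x_p,\del_p$ and defining relations
$$[x_p,x_q]=[\del_p,\del_q]=0,\qquad [\del_p,x_q]=\delta_{pq}.$$

The smash product $R=\Ac\#U(\Vc)$ is the vector space $\Ac\otimes U(\Vc)$. We write its pure tensors as $f\#u$ and its product with a dot. It contains $\Ac=\Ac\#1$ and $U(\Vc)=1\#U(\Vc)$ as subalgebras, and the product is determined by $f\cdot u=f\#u$ and
\begin{equation}\label{leibniz}
(f\#\eta)\cdot(h\#u)=fh\#\eta u+f\eta(h)\#u
\end{equation}
for $f,h\in\Ac$, $\eta\in\Vc$, $u\in U(\Vc)$.

The \emph{value} of $r=\sum_i f_i\#u_i$ at a point $a\in\kf^n$ is
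$$r(a)=\sum_i f_i(a)\,u_i\in U(\Vc).$$
As $\kf$ is infinite, this identifies $R$ with the space of polynomial maps $\kf^n\to U(\Vc)$. Directly from the definitions,
\begin{equation}\label{outer}
(f\cdot r\cdot u)(a)=f(a)\,r(a)\,u,\qquad f\in\Ac,\ r\in R,\ u\in U(\Vc).
\end{equation}

Translation by $a$ is the Lie algebra automorphism
$$\tau_a\bigl(g(x)\,\del_p\bigr)=g(x-a)\,\del_p$$
of $\Vc$, which we extend to an automorphism of $U(\Vc)$. It fixes each $\del_p$, and its inverse is $\tau_{-a}$. For $u\in U(\Vc)$ the map $a\mapsto\tau_a(u)$ is polynomial, since this is so for vector fields and hence for their products. Therefore the formulas
$$\widehat u(a)=\tau_a(u),\qquad (Tr)(a)=\tau_a\bigl(r(a)\bigr)$$
define an element $\widehat u\in R$ and a linear map $T:R\to R$. The map $T$ is bijective: replacing $\tau_a$ by $\tau_{-a}$ gives its inverse. (It is the usual change of frame that trivializes an equivariant bundle on a group.)

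\section{The tensor product decomposition}

\begin{theorem}[\cite{BIN},~\cite{XL}]\label{iso}
The map
$$\psi:\Dc\otimes U(\Lp)\to\Ac\#U(\Vc),\qquad \psi(f\del^s\otimes u)=(f\#\del^s)\cdot\widehat u,$$
is an isomorphism of associative algebras. On $\Lp$ it is given by
\begin{equation}\label{psi}
\psi(1\otimes x^m\del_p)=\sum_{0\le k\le m}(-1)^{|m-k|}\binom mk\,x^{m-k}\#x^k\del_p .
\end{equation}
Its inverse $\varphi$ sends $f\in\Ac$ to $f\otimes1$, and on $\Vc$ it is given by
\begin{equation}\label{phi}
\varphi(1\#f\del_p)=f\del_p\otimes1+\sum_{m\ne0}\frac{\del^m(f)}{m!}\otimes x^m\del_p .
\end{equation}
\end{theorem}

For $f=x^k$ the coefficient $\del^m(f)/m!$ is $\binom km x^{k-m}$, so these are exactly the maps of~\cite[Theorem 3.1]{BIN}. We begin by rewriting~\eqref{leibniz} in terms of values.

\begin{lemma}\label{rule}
Let $t\in\Ac\#\Vc$, $r\in R$ and $a\in\kf^n$, and write the vector field $t(a)$ as $\sum_p g_p\del_p$. Then
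$$(t\cdot r)(a)=t(a)\,r(a)+\sum_p g_p(a)\,\frac{\del r}{\del a_p}(a).$$
\end{lemma}

\begin{proof}
Both sides are bilinear in $t$ and $r$. For $t=f\#\eta$ and $r=h\#u$, this is~\eqref{leibniz} evaluated at $a$.
\end{proof}

\begin{lemma}\label{hom}
The map $\psi$ is a homomorphism.
\end{lemma}

\begin{proof}
The elements $x_p,\del_p$ of $R$ satisfy the Weyl relations, so $f\del^s\mapsto f\#\del^s$ is a homomorphism $\Dc\to R$.

Let $\eta\in\Lp$. The vector field $\widehat\eta(a)=\tau_a(\eta)$ vanishes at $a$, so Lemma~\ref{rule} reduces to
$$(\widehat\eta\cdot r)(a)=\tau_a(\eta)\,r(a)\qquad\text{for all } r\in R.$$
Taking $r=\widehat u$ gives $\widehat\eta\cdot\widehat u=\widehat{\eta u}$. Since $\widehat1=1$, it follows that $u\mapsto\widehat u$ is a homomorphism $U(\Lp)\to R$. Taking $r=f\in\Ac$ gives $\widehat\eta\cdot f=f\cdot\widehat\eta$. Finally, Lemma~\ref{rule} with $t=\del_q$, together with~\eqref{outer}, gives
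$$(\del_q\cdot\widehat\eta-\widehat\eta\cdot\del_q)(a)=[\del_q,\tau_a(\eta)]+\frac{\del}{\del a_q}\tau_a(\eta)=0,$$
because $\frac{\del}{\del x_q}+\frac{\del}{\del a_q}$ annihilates every polynomial in $x-a$. So the two homomorphisms have commuting images, and $\psi$ is their product.
\end{proof}

\begin{lemma}\label{bij}
The map $\psi$ is bijective.
\end{lemma}

\begin{proof}
Since $\widehat u$ commutes with $\del^s$ for $u\in U(\Lp)$, we have $\psi(f\del^s\otimes u)=f\cdot\widehat u\cdot\del^s$. By~\eqref{outer}, its value at $a$ is $f(a)\,\tau_a(u\,\del^s)$. That is,
$$\psi(f\del^s\otimes u)=T(f\#u\,\del^s).$$
As $\Vc=\Lp\oplus\kf\del_1\oplus\dots\oplus\kf\del_n$, the PBW theorem says that multiplication $U(\Lp)\otimes\kf[\del_1,\dots,\del_n]\to U(\Vc)$ is a linear bijection. Hence $f\del^s\otimes u\mapsto f\#u\,\del^s$ is a linear bijection $\Dc\otimes U(\Lp)\to R$, and $\psi$ is its composite with the bijection $T$.
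\end{proof}

To complete the proof of Theorem~\ref{iso} we read off the formulas. Both sides of~\eqref{psi} have the value $(x-a)^m\del_p$ at $a$. The image under $\psi$ of the right side of~\eqref{phi} has the value
$$\sum_{m}\frac{\del^m(f)(a)}{m!}\,(x-a)^m\del_p=f(x)\,\del_p$$
at every $a$, by Taylor's formula, so this image is $1\#f\del_p$. \qed

\begin{remark}
Let $\gf\subset\Vc$ be any Lie subalgebra containing $\del_1,\dots,\del_n$, such as the divergence-free or the Hamiltonian vector fields. Then $\gf$ is preserved by $\tau_a=\exp(-\sum_p a_p\ad\del_p)$, and $\gf=(\gf\cap\Lp)\oplus\bigoplus_p\kf\del_p$. The same proof therefore gives $\Ac\#U(\gf)\cong\Dc\otimes U(\gf\cap\Lp)$.
\end{remark}

\section{$\AV$ modules of finite type are projective}

In this section $X$ is a smooth irreducible affine variety, $\Ac$ is its algebra of functions, and $\Vc=\Der\Ac$. The following result is due to Bouaziz and Rocha~\cite[Proposition 1.2]{BR}, who prove it with exterior powers. It contains the statements on torsion and on the Cohen--Macaulay property in~\cite[Section 4]{BIN}. The proof below is the standard one for coherent modules with a connection (see~\cite[Theorem 1.4.10]{HTT}), which uses only the Leibniz rule.

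\begin{proposition}\label{proj}
Every $\AV$ module $M$ of finite type is projective over $\Ac$.
\end{proposition}

\begin{proof}
Fix $P\in X$, with maximal ideal $\mf$. We first recall that if $f\in\Ac$ vanishes at $P$ to order exactly $d\ge1$, then $\eta(f)$ vanishes to order exactly $d-1$ for some $\eta\in\Vc$. Indeed, let $y_1,\dots,y_n$ be local parameters at $P$. In characteristic zero, some $\del/\del y_p$ does not annihilate the lowest term of the Taylor series of $f$. Take $\eta=h\,\del/\del y_p$, where $h\notin\mf$ clears denominators.

Choose $e_1,\dots,e_\ell\in M$ that give a basis of $M/\mf M$. By Nakayama's lemma, $gM\subset\sum_j\Ac e_j$ for some $g\notin\mf$. Suppose that there are non-trivial relations $\sum_j f_je_j=0$, and let $d$ be the least order of vanishing at $P$ of a non-zero coefficient in any of them. By the choice of the $e_j$ we have $d\ge1$. Take a relation in which, say, $f_1$ has order $d$, and take $\eta$ such that $\eta(f_1)$ has order $d-1$. Write $g(\eta e_j)=\sum_i c_{ji}e_i$ with $c_{ji}\in\Ac$. Applying $\eta$ to the relation and multiplying by $g$, we get
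$$\sum_i\Bigl(g\,\eta(f_i)+\sum_j f_jc_{ji}\Bigr)e_i=0.$$
The coefficient of $e_1$ has order exactly $d-1$, a contradiction. So the $e_j$ form a basis of $M_\mf$. Thus $M$ is a finitely generated, locally free module over a Noetherian ring, and is therefore projective.
\end{proof}

The Quillen--Suslin theorem~\cite{Q},~\cite{S} states that every finitely generated projective module over $\kf[x_1,\dots,x_n]$ is free. This gives:

\begin{corollary}[\cite{BIN}]\label{free}
On $\Ab^n$, every $\AV$ module of finite type is a free $\Ac$ module of finite rank.
\end{corollary}

\section{Gauge modules on affine space}

We return to $X=\Ab^n$ and use the definition of~\cite[Section 5]{BIN}.

\begin{definition}
Let $W$ be a finite-dimensional vector space. Suppose we are given a representation $\rho$ of $\Lp$ on $\Ac\otimes W$ by $\Ac$-linear operators, and $\Ac$-linear operators $B_1,\dots,B_n$ on $\Ac\otimes W$ (the \emph{gauge fields}), such that $\nabla_p=\del_p\otimes1+B_p$ satisfy
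\begin{equation}\label{GF}
[\nabla_p,\nabla_q]=0,\qquad [\nabla_p,\rho(\Lp)]=0 .
\end{equation}
The associated \emph{gauge module} is $\Ac\otimes W$, with vector fields acting by
\begin{equation}\label{action}
(f\del_p)(gw)=f\,\del_p(g)\,w+fg\,B_p(w)+\sum_{m\ne0}\frac{g\,\del^m(f)}{m!}\,\rho(x^m\del_p)\,w
\end{equation}
for $f,g\in\Ac$ and $w\in W$.
\end{definition}

\begin{remark}
The sum in~\eqref{action} is finite because $f$ is a polynomial. In fact $\rho(x^m\del_p)=0$ for all large $|m|$, by the usual argument with the Euler field $E=\sum_q x_q\del_q$ (compare~\cite{BB},~\cite{BR}). Let $F$ be the fraction field of $\Ac$. A non-zero $\rho(x^m\del_p)$ is an eigenvector of $\ad\rho(E)$ with eigenvalue $|m|-1$ in the finite-dimensional $F$-space $\End_F(F\otimes W)$, and there are only finitely many eigenvalues.
\end{remark}

\begin{theorem}[\cite{BIN}]
The $\AV$ modules of finite type on $\Ab^n$ are precisely the gauge modules.
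\end{theorem}

\begin{proof}
By Corollary~\ref{free}, an $\AV$ module of finite type is $\Ac\otimes W$ as an $\Ac$ module, with $\dim W<\infty$. By Theorem~\ref{iso}, extending the action of $\Ac$ on $\Ac\otimes W$ to an $\AV$ module structure is the same as extending it to an action of $\Dc\otimes U(\Lp)$. Such an extension consists of an $\Ac$-linear representation $\rho$ of $\Lp$ and operators $\nabla_p$, giving the action of $\del_p\in\Dc$, that satisfy~\eqref{GF} and $[\nabla_p,x_q]=\delta_{pq}$. The last condition says exactly that $B_p=\nabla_p-\del_p\otimes1$ is $\Ac$-linear. Applying~\eqref{phi} to $gw$ shows that vector fields then act by~\eqref{action}.
\end{proof}

\end{document}
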